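\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\newtheorem{MAINCOR}[MAINTHM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{FACT}[THM]{Fact}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{Q}[THM]{Question}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
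\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title[Algebraic Rigidity of $\Map(\G)$]{Algebraic Rigidity of Mapping Class Groups of Infinite Graphs and Their Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every isomorphism between mapping class groups, or between pure mapping class groups, of locally finite graphs of infinite rank is induced by a proper homotopy equivalence. The same holds for all normal subgroups with nontrivial outer action on the fundamental group, and for their finite-index subgroups. This determines the automorphism groups and abstract commensurators of these groups. We also show that either group classifies the infinite graphs of rank at least two up to proper homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

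Algom-Kfir and Bestvina \cite{AB} defined the mapping class group $\Map(\G)$ of a connected, locally finite graph $\G$ as its group of proper homotopy equivalences modulo proper homotopy. For a finite graph of rank $n$ this is $\Out(F_n)$. For an infinite graph it is the counterpart of the mapping class group of an infinite-type surface. It contains the pure mapping class group $\PMap(\G)$, which fixes every end, and the group $\PMap_c(\G)$ of compactly supported classes.

A basic problem for any such family of groups is \emph{algebraic rigidity}: does every abstract isomorphism come from a map of the underlying spaces? Apart from small exceptions, the answer is yes for finite-type surfaces by Ivanov \cite{Iva}, and for $\Out(F_n)$ by Khramtsov \cite{Khr} and Bridson--Vogtmann \cite{BV}. Farb--Handel \cite{FH} and Horbez--Wade \cite{HW} extended the latter result to finite-index and other large subgroups. Bavard--Dowdall--Rafi \cite{BDR} proved algebraic rigidity for infinite-type surfaces.

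For infinite graphs the problem was raised by Domat--Hoganson--Kwak \cite{DHK25}. They showed that $\PMap(\G)$ detects whether the rank is finite, and that its first cohomology counts the ends accumulated by loops. They asked whether it detects the addition of a single ray. Since then, Hill--Kopreski--Rechkin--Shaji--Udall \cite{HKRSU} have proved that isomorphisms between the associated sphere complexes are geometric, and asked when algebraic rigidity holds. Ghaswala--Iyer--Lyman--Vlamis \cite{GILV} proved that automorphisms of $\Map(\G)$ are continuous when the rank is not one, leaving open the determination of these automorphisms.

We prove algebraic rigidity for all graphs of infinite rank, with no restriction on the ends. The result applies to normal subgroups as well. Let $R(\G)$ denote the kernel of $\Map(\G)\to\Out(\pi_1(\G))$.

\begin{MAINTHM}\label{thm:main}
Let $\G$ and $\G'$ be locally finite graphs of infinite rank. Let $N\le\Map(\G)$ be normalized by $\PMap_c(\G)$ and not contained in $R(\G)$, and let $N'\le \Map(\G')$ satisfy the same conditions. Then every isomorphism between finite-index subgroups of $N$ and $N'$ is conjugation by a proper homotopy equivalence $\G\to\G'$, which is unique up to proper homotopy.
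\end{MAINTHM}

Write $E$ for the end space of $\G$ and $E_\ell$ for the set of ends accumulated by loops. We call the points of $E\setminus E_\ell$ \emph{ray ends}.

\begin{RMK}
Theorem~\ref{thm:main} covers every group between $\PMap_c(\G)$ and $\Map(\G)$, including $\PMap(\G)$ and the graph Houghton groups of \cite{HKUW}. It also covers the Torelli group and every term of the Andreadakis--Johnson filtration. If $E=E_\ell$, then $R(\G)$ is trivial and the theorem covers \emph{every} nontrivial normal subgroup of $\Map(\G)$ or $\PMap(\G)$. The hypothesis involving $R(\G)$ cannot be dropped: whenever $\G$ has exactly one ray end, $R(\G)$ is a free group of countably infinite rank.
\end{RMK}

\begin{MAINCOR}\label{cor:aut}
Let $\G$ have infinite rank, and let $N$ be a normal subgroup of $\Map(\G)$ not contained in $R(\G)$. Then conjugation induces isomorphisms
\[
\Map(\G)\cong\Aut(N)\cong\Comm(N).
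\]
Two such normal subgroups are isomorphic only if they are equal. In particular, $\Out(\Map(\G))=1$ and $\Out(\PMap(\G))\cong\Homeo(E,E_\ell)$.
\end{MAINCOR}

Together with a short argument in finite rank, Theorem~\ref{thm:main} gives the following classification.

\begin{MAINTHM}\label{thm:classify}
Let $\G$ and $\G'$ be locally finite, infinite graphs of rank at least two. The following are equivalent:
\begin{enumerate}
\item $\G$ and $\G'$ are properly homotopy equivalent;
\item $\PMap(\G)\cong\PMap(\G')$;
\item $\Map(\G)\cong\Map(\G')$.
\end{enumerate}
\end{MAINTHM}

The statement fails in ranks zero and one (Remark~\ref{rmk:low}). If $\G_{n,r}$ has $n\ge1$ ends accumulated by loops and $r$ rays, then the groups $\PMap(\G_{n,r})$ are pairwise non-isomorphic. This answers \cite[Question 1.4]{DHK25}. By Theorem~\ref{thm:main} they are even pairwise non-commensurable.

The proof of Theorem~\ref{thm:main} uses only that $N$ contains enough word maps. Borrowing a term from \cite{HW}, we call such subgroups \emph{twist-rich} (Definition~\ref{def:rich}).

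\begin{MAINTHM}\label{thm:rich}
Let $\G$ and $\G'$ have infinite rank. Every isomorphism between twist-rich subgroups of $\Map(\G)$ and $\Map(\G')$ is conjugation by a proper homotopy equivalence, which is unique up to proper homotopy.
\end{MAINTHM}

\subsection*{Comparison with Surfaces and Finite Graphs}
The analog of Theorem~\ref{thm:main} is false for $\Out(F_n)$ and for finite-type surfaces, where there are nonabelian free normal subgroups \cite{DGO}. The closest precedent is McLeay's theorem \cite{McL} on automorphisms of normal subgroups for the sphere minus a Cantor set. We also mention Tolstykh's theorem \cite{Tol} that the full automorphism group of an infinite-rank free group is complete.

Our outline is Ivanov's: recognize twists algebraically, and then reconstruct the space. For surfaces one recognizes powers of Dehn twists. A nonseparating edge of a graph instead carries two commuting free groups of word maps, one for each orientation. Horbez and Wade \cite{HW} based their rigidity theorem on these groups, using tools specific to finite rank. We recognize the groups by using loops far out in an end. Commutators with twists along such loops produce an invariant clopen set of ends of the universal cover. A minimization argument going back to Bergman \cite{Ber} then turns this set into an edge.

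\subsection*{Rigidity Questions}
We do not settle the quasi-isometry questions of \cite{DHK25}. Corollary~\ref{cor:aut} suggests a stronger form of them.

\begin{Q}
For $n\ge2$, is every quasi-isometry of $\PMap(\G_{n,r})$ at bounded distance from conjugation by an element of $\Map(\G_{n,r})$?
\end{Q}

\subsection*{Outline}
Section~\ref{sec:prelim} introduces cuts and twists. In Section~\ref{sec:cent} we compute centralizers and show that the groups in Theorem~\ref{thm:main} are twist-rich. In Section~\ref{sec:recognize} we prove that isomorphisms preserve the twist groups of nonseparating cuts. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rich}, Theorem~\ref{thm:main} and Corollary~\ref{cor:aut}. Section~\ref{sec:classify} proves Theorem~\ref{thm:classify}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping classes and the universal cover}
All graphs are connected and locally finite. We use two known results.

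\begin{FACT}[{\cite[Theorem 2.7]{ADMQ}}]\label{fact:admq}
If two graphs have the same rank, then every homeomorphism between their pairs $(E,E_\ell)$ is induced by a proper homotopy equivalence.
\end{FACT}

\begin{FACT}[{\cite[Corollary 3.9]{AB}}]\label{fact:finite}
If $\G$ is infinite of finite rank $n$ and $e_0\in E$, then $\PMap(\G)\cong\mathcal R\rtimes\Aut(F_n)$, where $\mathcal R$ is the group of locally constant maps $E\to F_n$ that send $e_0$ to $1$.
\end{FACT}

Until Section~\ref{sec:classify}, $\G$ and $\G'$ have infinite rank. We may assume that $\G$ has no vertices of valence one and is in \textbf{standard form}: it is a tree $\Theta$ with loops, called \textbf{petals}, attached at vertices.

A \textbf{piece} $K$ is the union of a finite subtree of $\Theta$, the petals at its vertices, and the adjacent halves of the other edges at these vertices. We require every component of $\G\setminus K$ to be infinite. Pieces exhaust $\G$. A mapping class is \textbf{totally supported} on a subgraph if some representative preserves the subgraph and is the identity elsewhere. The group $\PMap_c(\G)$ consists of the classes totally supported on pieces. It is preserved by conjugation by proper homotopy equivalences. We write $N_c=N\cap\PMap_c(\G)$ for $N\le\Map(\G)$, and abbreviate $R(\G)$ to $R$.

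Let $T$ be the universal cover of $\G$, let $F$ be the deck group, and let $\partial T$ be the compact space of ends of $T$. Primes denote the same objects for $\G'$. Each nontrivial $g\in F$ acts on $\partial T$ with north--south dynamics and fixed points $g^{\pm\infty}$. The closure of the set of these points is the \textbf{limit set}, which has no isolated points.

A point of $\partial T$ is \textbf{proper} if it is the endpoint of a lift of a proper ray in $\G$. Proper points are dense and have trivial stabilizers. Every point outside the limit set is proper and lies over a ray end. Such a point has a neighborhood basis of end sets of lifts of \textbf{hanging trees}, that is, trees cut off from $\G$ by one edge.

A proper homotopy equivalence $\varphi:\G\to\G'$ lifts to the universal covers and so induces a homeomorphism $\hat\varphi:\partial T\to\partial T'$. We call $\hat\varphi$ a \textbf{lift} of $\varphi$. It is well defined up to $F'$. For $g\in F$ we write $\hat\varphi(g)=\hat\varphi g\hat\varphi^{-1}\in F'$.

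\begin{LEM}\label{lem:boundary}
Proper homotopy equivalences with a common lift are properly homotopic. Every homeomorphism $h:\partial T\to\partial T'$ with $hFh^{-1}=F'$ is a lift of a proper homotopy equivalence.
\end{LEM}

\begin{proof}
Suppose two maps $T\to T'$ are equivariant for the same isomorphism $F\to F'$ and extend continuously by the same map $\partial T\to\partial T'$. The geodesic homotopy between them also extends continuously. It is therefore proper, and it descends to a proper homotopy. This proves the first statement.

For the second, choose equivariantly, for each vertex $u$ of valence at least three, a triple of ends with median $u$. Send $u$ to the median of the image triple. Extend geodesically over the segments between these vertices. Map each remaining unbranched ray, with endpoint $x$, isometrically onto a ray ending at $h(x)$.

If $A$ is the set of ends beyond a branch vertex $u$, then every branch vertex at or beyond $u$ has two of its three chosen ends in $A$. So the subtree beyond $u$ maps into the convex hull of $h(A)$. Thus our map extends continuously by $h$, and it descends to a proper map $\G\to\G'$. The same construction for $h^{-1}$ gives a proper homotopy inverse, by the first paragraph.
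\end{proof}

\subsection{Cuts}
A clopen subset of $\partial T$ is \emph{nontrivial} if it and its complement are nonempty. The group $F$ acts freely on these sets, since otherwise such a set and its complement would both contain some $g^{+\infty}$. Applying this to $g^2$ shows that $gA\ne A^c$. We say that $A$ is \emph{constant} on a set if it contains that set or is disjoint from it.

The \textbf{corners} of $A$ and $B$ are $A\cap B$, $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$. The sets \textbf{cross} if all four corners are nonempty. Every clopen set has a \emph{carrier}, a finite subtree of $T$ such that the set is constant on the ends of each complementary component. Sets with disjoint carriers do not cross. Hence a clopen set crosses only finitely many translates of any given clopen set.

\begin{DEF}
A \textbf{half-space} is a nontrivial clopen subset of $\partial T$ that crosses none of its translates. A \textbf{cut} $\sigma$ is an $F$-orbit of half-spaces, and its \textbf{reverse} $\bar\sigma$ consists of their complements. Two cuts are \textbf{compatible} if no half-space of one crosses a half-space of the other.
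\end{DEF}

Cuts play the role of the co-oriented spheres in \cite{HKRSU}. A \textbf{model} of $\G$ is a graph $\Delta$ with a proper homotopy equivalence to $\G$. We use a lift of this map to identify deck groups and boundaries. An oriented edge of the universal cover $\widetilde\Delta$ determines the set of ends in front of it. When this set is nontrivial it is a half-space, so the corresponding oriented edge of $\Delta$ determines a cut.

We will use Dunwoody's \emph{dual tree} \cite[Section II.1]{DD}. Suppose a family of pairwise noncrossing nontrivial subsets of a set is closed under complements, and only finitely many members lie between any two. Then the family is the set of oriented edges of a tree, with inclusion corresponding to the natural order on oriented edges.

\begin{LEM}\label{lem:realize}
Let $\sigma_1,\dots,\sigma_k$ be pairwise compatible cuts, distinct up to reversal. For every sufficiently large piece $K$, they are given by distinct edges in a model obtained by replacing $K$ with a finite graph $K'$ homotopy equivalent to it rel $\partial K$. If $k=1$, then $K'$ can be taken to be a rose, or two roses joined by an edge, with leaves attached. In particular the model is then in standard form.
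\end{LEM}

\begin{proof}
Choose $A_i\in\sigma_i$, and take $K$ so large that a lift $\widetilde K$ contains carriers of all the $A_i$. Let $G$ be the stabilizer of $\widetilde K$, and let $\Xi\subset\widetilde K$ be the preimage of $\partial K$. The points of $\Xi$ index the components of $T\setminus\widetilde K$, whose end sets are nonempty and have dense union. So we may regard the sets $gA_i$, for $g\in G$, as pairwise noncrossing subsets of $\Xi$. Only finitely many of them separate two given points.

The group $G$ acts on the dual tree without inversions, with trivial edge stabilizers, and with $k$ orbits of edges. The set $\Xi$ maps equivariantly to the vertices. In the quotient graph of groups, replace each vertex group by a rose and attach a leaf for each point of $\partial K$. This gives a finite graph $K'$ with fundamental group $G$. Its lifted leaves are equivariantly identified with $\Xi$, and its distinguished lifted edges divide $\Xi$ as the $gA_i$ do. An equivariant map $\widetilde K'\to\widetilde K$ fixing $\Xi$ descends to the required homotopy equivalence.
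\end{proof}

The components of $\widetilde\Delta$ minus the lifts of these edges are the vertices of the dual tree of the $\sigma_i$. Their stabilizers, their end sets, and their incidences with the edges therefore do not depend on the model.

For a clopen set $A$ and $1\ne g\in F$, put
\[
[A](g)=\sum_{h\in\langle g\rangle\backslash F}\bigl(1_{hA}(g^{+\infty})-1_{hA}(g^{-\infty})\bigr).
\]
This is additive under disjoint unions. If $A$ belongs to a cut $\sigma$, it counts the signed crossings of $g$ with the corresponding edge, and so defines a class $[\sigma]\in\operatorname{Hom}(F,\Z)$. We call $A$ and $\sigma$ \textbf{nonseparating} if this class is nonzero, or equivalently if the edge is nonseparating. The class is then surjective.

Let $\cM$ be the set of clopen subsets of $\partial T$ modulo complementation. Under symmetric difference it is a module over the group ring $\mathbb F_2[F]$.

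\begin{LEM}\label{lem:indep}
The half-spaces of a cut are linearly independent over $\mathbb F_2$ in $\cM$. So are the half-spaces of two compatible nonseparating cuts that are distinct up to reversal.
\end{LEM}

\begin{proof}
Realize the cuts as edges. No complementary component is a finite tree, since that would make a half-space trivial or make the two cuts agree up to reversal. So every lifted component has an end. Hence each lifted edge is the only one separating some pair of ends.
\end{proof}

\subsection{Twists}
Let $A$ be a half-space of a cut $\sigma$, given by a lift $\tilde\eps$ of an oriented edge $\eps$ of a model $\Delta$. Consider the component of $\widetilde\Delta$ minus the lifts of $\eps$ in which $\tilde\eps$ starts. Let $F_A$ be its stabilizer, a free factor of $F$, and let $X_A$ be its set of ends. We say that $A$ is \textbf{visible} from the points of $X_A$.

An element $w\in F_A$ is a loop in $\Delta\setminus\eps$ at the initial vertex of $\eps$. The \textbf{twist} $t(A,w)\in\PMap_c(\G)$ sends $\eps$ to $w\eps$ and is the identity elsewhere. It is a word map in the sense of \cite{DHK23}. Let $\hat t(A,w)$ be its lift induced by the map of $\widetilde\Delta$ that fixes this component pointwise. Suppose the ray from the component to a proper point $x$ crosses $g_1\tilde\eps,\dots,g_k\tilde\eps$ in order, with signs $e_1,\dots,e_k$. Then
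\begin{equation}\label{eq:twist}
\hat t(A,w)\,x=(g_1w^{e_1}g_1^{-1})\cdots(g_kw^{e_k}g_k^{-1})\,x .
\end{equation}
By Lemma~\ref{lem:boundary}, the twist depends only on $A$ and $w$. For the same reason, for any lift of any $\varphi\in\Map(\G)$,
\begin{equation}\label{eq:conj}
\varphi\, t(A,w)\,\varphi^{-1}=t(\hat\varphi A,\hat\varphi(w)).
\end{equation}
So $\Tw(\sigma)=t(A,F_A)$ depends only on $\sigma$. If $F_A$ is nonabelian, then $w\mapsto t(A,w)^{-1}$ is an isomorphism onto $\Tw(\sigma)$. We put $N_\sigma=N\cap\Tw(\sigma)$ for $N\le\Map(\G)$.

Suppose $\sigma$ is nonseparating, and realize it as a petal with generator $s$. Then $F=F_A*\langle s\rangle$. We call $s$ a \textbf{stable letter} for $A$; the coset $sF_A$ depends only on $A$. The half-space $\bar A=s^{-1}A^c$ of $\bar\sigma$ has $F_{\bar A}=F_A$ and $X_{\bar A}=X_A$, and
\[
\partial T=X_A\sqcup\bigsqcup_{g\in F_A}(gA\sqcup g\bar A).
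\]
The lift $\hat t(A,w)$ sends $gA$ to $gwA$ and preserves $g\bar A$. It fixes $F_A$ pointwise and sends $s$ to $ws$, while $\hat t(\bar A,w)$ sends $s$ to $sw^{-1}$. So $\Tw(\sigma)$ and $\Tw(\bar\sigma)$ commute, and their direct product embeds in $\Out(F)$. Finally, $A$ is the closure of the union of the sets $gX_A$ over all $g\in F$ whose normal form begins with the letter $s$.

\begin{DEF}\label{def:rich}
A subgroup $N\le\Map(\G)$ is \textbf{twist-rich} if, for every half-space $A$ and every infinite-rank free factor $Q$ of $F_A$, the group $N\cap t(A,Q)$ is nontrivial.
\end{DEF}

Each group $N\cap t(A,Q)$ is then nonabelian, since $Q$ splits into two infinite-rank factors. Twist-richness passes to finite-index subgroups.

A \textbf{base end} is the endpoint $\xi$ of a lift of a geodesic ray in $\Theta$ that tends to a point of $E_\ell$. Given $\xi$, let $Q_n\le F$ be generated by the petals beyond the $n$-th edge of the ray, based through the lift of $\Theta$ containing $\xi$. The $Q_n$ are decreasing free factors of infinite rank, and their limit sets shrink to $\xi$. If $A$ is visible from $\xi$, then $Q_n\le F_A$ for large $n$. Every nonseparating half-space is visible from some base end.

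Each $\varphi\in\PMap_c(\G)$ has a unique lift fixing $\xi$, its \textbf{$\xi$-lift}. These lifts define an action of $\PMap_c(\G)$ on $\partial T$, and each of them fixes $Q_n$ pointwise for large $n$.

\section{Centralizers and normal subgroups}\label{sec:cent}

\subsection{Centralizers of twists}
In this subsection $A$ is a half-space of a nonseparating cut $\sigma$, with stable letter $s$. The next three lemmas have well-known counterparts in $\Out(F_n)$; see \cite{CL,HW}. We give direct proofs that also account for ray ends.

\begin{LEM}\label{lem:fixed}
Let $L\le F_A$ be nonabelian.
\begin{enumerate}
\item The conjugacy classes fixed by $t(A,L)$ are exactly those that meet $F_A$.
\item The common fixed set of $\hat t(A,L)$ in $\partial T$ is $X_A$.
\item Every cut fixed by $t(A,L)$ is compatible with $\sigma$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) A class not meeting $F_A$ has a cyclically reduced form $s^{e_1}a_1\cdots s^{e_k}a_k$ with $a_i\in F_A$ and $e_i=\pm1$, unique up to cyclic permutation. Twisting keeps it cyclically reduced. It replaces at least one $a_i$ by $a_iw$, by $w^{-1}a_i$, or by $w^{-1}a_iw$ with $a_i\ne1$. This syllable takes infinitely many values as $w$ ranges over $L$.

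(ii) No point of $gA$ is fixed, for $g\in F_A$. A point of $g\bar A$ has the form $gs^{-1}y$ with $y\notin A$, and it is fixed by $\hat t(A,w)$ exactly when $\hat t(A,w)y=wy$. If $y\in X_A$, this says $wy=y$. If $y\in hA$ with $1\ne h\in F_A$, it implies $hw=wh$. If $y\in h\bar A$, it implies $w=1$. None of these holds for all $w\in L$.

(iii) Suppose that a half-space $B$ of a fixed cut crosses $A$. The lifts of $t(A,L)$ that fix $B$ permute the finitely many translates of $A$ crossing $B$. After passing to a finite-index subgroup of $L$, they fix $A$. They are therefore the maps $w^{-1}\hat t(A,w)$.

The map $w^{-n}\hat t(A,w^n)$ acts on $X_A$ as $w^{-n}$. It sends $g\bar A$ to $w^{-n}g\bar A$ and $gA$ to $w^{-n}gw^nA$. So the images of a point $x\in A^c$ converge to $w^{-\infty}$, unless $x=w^{+\infty}$ or $x\in gA$ for some $g\ne1$ commuting with $w$. For a given $x$, these exceptions exclude at most one cyclic subgroup of $L$. Apply this to a point of $A^c\cap B$ and a point of $A^c\cap B^c$. For a suitable $w$ we get $w^{-\infty}\in B\cap B^c$, a contradiction.
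\end{proof}

\begin{LEM}\label{lem:unique}
Let $B$ be a nonseparating half-space, let $L\le F_A$ be nonabelian, and let $w\mapsto w'$ be a map $L\to F_B$ such that $t(A,w)$ and $t(B,w')$ agree in $\Out(F)$. After replacing $B$ and all $w'$ by $gB$ and $gw'g^{-1}$ for some $g\in F$, we have $F_B=F_A$ and $w'=w$, and the stable letters for $B$ lie in $sF_A$. If the twists agree in $\Map(\G)$, then also $B=A$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:fixed}(i), the free factors $F_A$ and $F_B$ meet the same conjugacy classes. So each is elliptic in the dual tree of the other cut, and they are conjugate. Translate so that $F_B=F_A$.

A generator of a free complement to $F_A$ lies in $F_As^{\pm1}F_A$, so a stable letter for $B$ has the form $s'=as^{\pm1}b$. The automorphisms induced by $\hat t(A,w)$ and $\hat t(B,w')$ lie in the same outer class and fix $F_A$ pointwise, so they are equal. Evaluating on $s'$ rules out the negative exponent. After translating by $a^{-1}$ we have $s'\in sF_A$, and hence $w'=w$.

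If the twists agree in $\Map(\G)$, these lifts agree on $\partial T$. Then $X_B=X_A$ by Lemma~\ref{lem:fixed}(ii). An element has normal form beginning with $s$ exactly when its normal form with respect to $s'$ begins with $s'$. So $B=A$.
\end{proof}

In particular, a nonseparating cut is determined by any nonabelian subgroup of its twist group. Let $Z_\sigma$ be the centralizer of $\Tw(\sigma)$ in $\Map(\G)$.

\begin{LEM}\label{lem:cent}
Let $N$ be twist-rich.
\begin{enumerate}
\item A mapping class commuting with two noncommuting elements of $\Tw(\sigma)$ fixes $\sigma$.
\item Suppose $L\le F_A$ meets every infinite-rank free factor of $F_A$ nontrivially. A lift of a mapping class that fixes $L$ pointwise fixes $F_A$ pointwise.
\item Let $J$ be a nontrivial subnormal subgroup of $N_\sigma$. Its centralizer in $\Map(\G)$ is $Z_\sigma$, and consists of the classes with a lift that fixes $A$ and is the identity on $F_A$. Its centralizer in $\Map(\G)/R$ is the image of $\Tw(\bar\sigma)$, a free group.
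\end{enumerate}
\end{LEM}

\begin{proof}
Part (i) follows from \eqref{eq:conj} and Lemma~\ref{lem:unique}.

For (ii), choose a base end $\xi\in X_A$. For $g\in F_A$ and large $n$, the lift $\hat\psi$ fixes a nontrivial element of $gQ_ng^{-1}$, and so fixes its attracting point. These points converge to $g\xi$. Thus $\hat\psi$ fixes both $g\xi$ and $\xi$. Since $\xi$ has trivial stabilizer, $\hat\psi(g)=g$.

For (iii), note that nontrivial subnormal subgroups of nonabelian free groups are nonabelian. Suppose an automorphism $\alpha$ of $F$ fixes a nonabelian subgroup $L_0$ pointwise. If $g$ normalizes $L_0$, then $g^{-1}\alpha(g)$ centralizes $L_0$, so $\alpha(g)=g$.

Now let $\psi$ centralize $J=t(A,L_0)$ modulo $R$. By \eqref{eq:conj} and Lemma~\ref{lem:unique}, some lift $\hat\psi$ fixes $L_0$ pointwise and sends $s$ into $sF_A$. It also fixes $A$ if $\psi$ centralizes $J$ in $\Map(\G)$. Climbing the subnormal series and then applying (ii), we see that $\hat\psi$ fixes $F_A$ pointwise. The converse inclusions follow from \eqref{eq:conj}.
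\end{proof}

\subsection{Normal subgroups}
Let $P\le\PMap_c(\G)$. We call a nonseparating cut $\sigma$ \textbf{good} for $P$ if some element of $P$ fixes $\sigma$ and induces a nontrivial outer automorphism of $F_A$, where $A\in\sigma$. In that case $\bar\sigma$ is also good.

\begin{LEM}\label{lem:normal}
Let $N$ be twist-rich, and let $P\le N_c$ be normal in $N$ and not contained in $R$.
\begin{enumerate}
\item All but finitely many petals are good for $P$. If $P$ contains $N_\rho$ for all but finitely many oriented petals $\rho$, then every nonseparating cut is good.
\item If $\sigma$ is good, then $P_\sigma\ne1$.
\item The centralizer of $P$ in $\Map(\G)/R$ is trivial.
\item If $\sigma$ is good, then every mapping class that commutes with a finite-index subgroup of $P\cap Z_\sigma$ lies in $\Tw(\sigma)$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $\varphi\in P\setminus R$ be totally supported on a piece $K$, and let $\sigma$ be a petal in an infinite-rank component of $\G\setminus K$. Some lift of $\varphi$ fixes $A$, its stable letter, and a nonabelian subgroup of $F_A$ pointwise. If it were inner on $F_A$, it would be trivial on $F$. So $\sigma$ is good.

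For the second statement, realize a given nonseparating cut as a petal by changing only one piece. Then use a twist in $P$ on a petal outside that piece, along a loop avoiding both petals.

(ii) Let $\varphi\in P$ witness that $\sigma$ is good, with lift fixing $A$. By Lemma~\ref{lem:cent}(ii) it moves some $w$ with $t(A,w)\in N$. Then $[\varphi,t(A,w)]$ is a nontrivial element of $P_\sigma$.

(iii) Apply Lemma~\ref{lem:cent}(iii) to $P_\sigma$ and $P_{\bar\sigma}$ for a good $\sigma$.

(iv) Let $\psi$ be such a class. It centralizes a nontrivial subnormal subgroup of $N_{\bar\sigma}$. By Lemma~\ref{lem:cent}(iii), after multiplying $\psi$ by an element of $\Tw(\sigma)$, we may assume that a lift $\hat\psi$ acts trivially on $F$. It then fixes the limit set pointwise. Since $FX_A$ is dense, it suffices to show that $\hat\psi$ fixes each $x\in X_A$ outside the limit set.

Let $B\subset X_A$ be a neighborhood of $x$ given by a hanging tree, small enough that the tree misses a piece supporting $\varphi$. The lift of $\varphi$ that fixes $B$ pointwise preserves $X_A$, and it acts nontrivially on $F_A$. Since $F_B=F$, the argument of (ii) shows that $P\cap t(B,F_A)\ne1$. This group is normal in $N\cap t(B,F_A)$, so it is nonabelian. It also lies in $Z_\sigma$. Hence $\psi$ commutes with $t(B,w)$ for two noncommuting elements $w$.

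The lift $\hat t(B,w)$ acts on each of the disjoint sets $gB$ as $gwg^{-1}$, and it is the identity elsewhere. It acts trivially on $F$, so it commutes with $\hat\psi$. Thus $\hat t(B,w)\hat\psi x=w\hat\psi x$. The point $\hat\psi x$ has trivial stabilizer, so it lies in a set $gB$ with $gwg^{-1}=w$. Using both choices of $w$ gives $g=1$. Since $B$ can be arbitrarily small, $\hat\psi x=x$.
\end{proof}

\begin{PROP}\label{prop:normalrich}
If $N\le\Map(\G)$ is normalized by $\PMap_c(\G)$ and is not contained in $R$, then $N$ is twist-rich.
\end{PROP}

\begin{proof}
We apply Lemma~\ref{lem:normal} inside the twist-rich group $\PMap_c(\G)$. The subgroup $P=N_c$ is normal in it and contains $[N,\PMap_c(\G)]$. Part (iii), applied to $\PMap_c(\G)$ itself, shows that $P\not\le R$.

Let $A$ be a half-space with $F_A$ of infinite rank, and realize it as an edge of a standard model. The petals give a basis of $F$ that contains a basis of $F_A$. Automorphisms involving only finitely many petals are realized by compactly supported maps that fix the maximal tree. If they involve only petals of $F_A$, they fix $A$.

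By parts (i) and (ii), $P$ contains a nontrivial twist $\varphi:r\mapsto wr$ on some petal. After conjugating by a finite permutation of the petals, we may assume that it involves only petals of $F_A$. The commutator $[\varphi,t(A,r)]$ then shows that $L=\{u\in F_A: t(A,u)\in P\}$ is nontrivial.

By \eqref{eq:conj}, $L$ is invariant under the automorphisms of $F_A$ that involve finitely many petals. These act transitively on the free factors of $F_A$ of any given finite rank. So $L$ meets every free factor of sufficiently large rank.
\end{proof}

\subsection{Detecting ray ends}
For a subgroup $P$ of a group $G$ and an element $g\in G$, consider the condition
\begin{equation}\tag{$*_g$}
[x,y]=[x,z]=1\ \Longrightarrow\ [g^{-1}xg,[y,z]]=1\qquad\text{for all }x,y,z\in P.
\end{equation}
Call a normal subgroup $P$ \textbf{thin} if it satisfies $(*_g)$ for all $g\in P$. Let $G^\circ$ be the set of $g\in G$ such that every thin normal subgroup satisfies $(*_g)$. Both notions are preserved by isomorphisms.

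\begin{LEM}\label{lem:rays}
If $N$ is twist-rich, then $N^\circ$ is the subgroup fixing every ray end, and $N^\circ\cap R$ is the largest thin normal subgroup of $N$.
\end{LEM}

\begin{proof}
Let $R_0$ be the subgroup of $N\cap R$ that fixes every ray end. For $\varphi\in R_0$, the lift acting trivially on $F$ sends each point $p$ outside the limit set to $c_\varphi(p)p$, with $c_\varphi(p)\in F$. The maps $\varphi\mapsto c_\varphi(p)^{-1}$ are homomorphisms, and they are jointly injective by Lemma~\ref{lem:boundary}. Call the set of ray ends over which $c_\varphi\ne1$ the support of $\varphi$. Elements with disjoint supports commute. In a free group, $[x,y]=[x,z]=1$ implies that $x=1$ or $[y,z]=1$. Hence $R_0$ satisfies $(*_g)$ whenever $g$ fixes every ray end.

Suppose next that $g\in N$ moves a ray end. Choose a hanging tree whose end set is disjoint from its image under $g$, and let $\beta$ be the cut pointing into it. Then $D=N_\beta$ is a nonabelian free subgroup of $R_0$ that commutes with $gDg^{-1}$. The familiar identity $[[a,g],b]=[a,b]$, for $a,b\in D$, shows that every normal subgroup containing $g$ contains $[D,D]$. Choose $x_0,y,z\in[D,D]$ with $[x_0,[y,z]]\ne1$, and put $x=gx_0g^{-1}$. These elements show that $(*_g)$ fails for $R_0$ and for every normal subgroup containing $g$.

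It remains to show that a thin normal subgroup $P$ lies in $R$. Otherwise $P_c\ge[P,N_c]$ is not contained in $R$, by Lemma~\ref{lem:normal}(iii). Choose two petals $\sigma$ and $\rho$ that are good for $P_c$, with generators $s$ and $r$. The group $P_\rho$ is nontrivial and normal in $N_\rho$. By twist-richness and malnormality of free factors, it contains a twist $g:r\mapsto wr$ in which $w$ involves $s$.

For $x\in P_\sigma$, condition $(*_g)$ says that $g^{-1}xg$ centralizes $[P_{\bar\sigma},P_{\bar\sigma}]$. By Lemma~\ref{lem:cent}(iii), it therefore fixes the conjugacy class of $r$. So $P_\sigma$ fixes the class of $wr$, contradicting Lemma~\ref{lem:fixed}(i).
\end{proof}

\section{Algebraic recognition of twist groups}\label{sec:recognize}

The goal of this section is the following theorem.

\begin{THM}\label{thm:recognize}
Let $\theta:N\to N'$ be an isomorphism between twist-rich subgroups of $\Map(\G)$ and $\Map(\G')$. There is a bijection $\sigma\mapsto\sigma'$ between the nonseparating cuts of $\G$ and those of $\G'$ such that $\theta(N_\sigma)=N'_{\sigma'}$. It satisfies $(g\sigma)'=\theta(g)\sigma'$ for all $g\in N$.
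\end{THM}

We need two tools. The first produces invariant clopen sets, and the second turns them into half-spaces.

\subsection{Twisting along distant loops}

\begin{LEM}\label{lem:linear}
Let $A_1$ and $A_2$ be half-spaces visible from a base end $\xi$, and let $\psi\in\PMap_c(\G)$. The following holds for all sufficiently large $n$. If $\psi$ commutes with $t(A_1,z)t(A_2,z)^{-1}$ for some $1\ne z\in Q_n$, then its $\xi$-lift preserves the symmetric difference $A_1\triangle A_2$.
\end{LEM}

\begin{proof}
Let $\widetilde\Theta$ be the lift of $\Theta$ containing $\xi$. Choose a piece $K$ on which $\psi$ is totally supported, and whose lift $\widetilde K$ meeting $\widetilde\Theta$ contains carriers of $A_1$ and $A_2$. Let $G$ be the stabilizer of $\widetilde K$. Take $n$ so large that $Q_n\le F_{A_1}\cap F_{A_2}$ and the petals of $Q_n$ lie outside $K$.

Then $\langle G,z\rangle=G*\langle z\rangle$. The normal closure $M$ of $z$ in this group is freely generated by the elements $gzg^{-1}$, $g\in G$. Let $e:M\to\Z/2$ send $z$ to $1$ and the other generators to $0$.

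Let $\cX$ be the set of $G$-translates of ends of $\widetilde\Theta$. These points are proper, and $\cX$ meets the end set of every component of $T\setminus\widetilde K$. The line from $\xi$ to a point $x\in\cX$ meets no lift of $K$ other than $\widetilde K$. So every translate of $A_i$ separating $\xi$ from $x$ is a $G$-translate. By \eqref{eq:twist},
\[
\hat t(A_i,z^{\pm1})\,x=ux\quad\text{with } u\in M \text{ and } e(u)=1_{A_i}(x).
\]
Taking $x=g\xi$ shows that these twists send each $g\in G$ into $Mg$. They fix $z$, so they preserve $M$ and $e$. Hence $k=\hat t(A_1,z)\hat t(A_2,z)^{-1}$ satisfies $kx=u(x)x$ for a unique $u(x)\in M$, and
\[
e(u(x))=1_{A_1\triangle A_2}(x).
\]

The $\xi$-lift $\hat\psi$ preserves $\cX$ and $G$ and fixes $z$, so it also preserves $e$. It commutes with $k$, which gives $u(\hat\psi x)=\hat\psi(u(x))$. Thus $\hat\psi$ preserves $(A_1\triangle A_2)\cap\cX$. Both $A_1\triangle A_2$ and its image are constant on the end set of each component of $T\setminus\widetilde K$, so they are equal.
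\end{proof}

\subsection{Uncrossing clopen sets}
The next lemma uses a weighted form of Bergman's norm \cite{Ber}, together with the usual uncrossing argument from the theory of structure trees \cite[Chapter II]{DD}.

\begin{LEM}\label{lem:uncross}
Let $\cA$ be a nonempty $F$-invariant family of nontrivial clopen sets. Suppose it is closed under complements and contains the corners of any two crossing members. Then $\cA$ contains a half-space $A$ such that one of the following holds:
\begin{enumerate}
\item the image of $\cA$ in $\cM$ lies in $\mathbb F_2[F]A$;
\item $\cA$ contains a half-space $B\notin\mathbb F_2[F]A$ that crosses no translate of $A$.
\end{enumerate}
\end{LEM}

\begin{proof}
Choose a finite-to-one function $\mu$ from the vertices of $\G$ to the positive integers, and lift it to $T$. Let $V$ be a set of vertices of $T$ whose coboundary $\delta V$, the set of edges with exactly one endpoint in $V$, is finite. Put
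\[
\|V\|_i=\sum_{\substack{p\in V,\ q\notin V\\ d(p,q)=i}}\mu(p)\mu(q),\qquad \|V\|=(\|V\|_1,\|V\|_2,\dots).
\]
We order these sequences lexicographically, and claim that they are well ordered.

Suppose that $\|V_1\|>\|V_2\|>\cdots$. The first coordinates are bounded, so the $\delta V_j$ have bounded size and lie in finitely many orbits of edges. After passing to a subsequence, $\delta V_j$ is a disjoint union of translates of fixed finite edge sets $\delta W_1,\dots,\delta W_k$, whose mutual distances tend to infinity. Put $\nu=\sum_l\|W_l\|$. A pair separated by $V_j$ is separated by one of the corresponding translates of the $W_l$. So $\|V_j\|_i\le\nu_i$, with equality once $j$ is large in terms of $i$. Now $\|V_2\|<\nu$. For large $j$, the sequence $\|V_j\|$ agrees with $\nu$ through the first coordinate where $\|V_2\|$ does not. So $\|V_j\|>\|V_2\|$, a contradiction.

For a clopen set $B$, let $\|B\|$ be the least norm of a vertex set with finite coboundary and end set $B$. This is invariant under $F$ and under complements. The difference $\|V\|+\|W\|-\|V\cap W\|-\|V\cup W\|$ is twice the weighted count of pairs in $(V\setminus W)\times(W\setminus V)$. Hence, if $B$ and $B'$ cross and $D,D'$ are opposite corners,
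\begin{equation}\label{eq:submod}
\|D\|+\|D'\|<\|B\|+\|B'\|.
\end{equation}

Let $A\in\cA$ have least norm. By \eqref{eq:submod} it crosses none of its translates. If (i) fails, let $B$ have least norm among the members of $\cA$ outside $\mathbb F_2[F]A$.

If $B$ crosses $gA$, then every corner has norm at least $\|A\|$, and so has norm less than $\|B\|$. All four corners then lie in $\mathbb F_2[F]A$, and so does $B$, a contradiction. If $B$ crosses $gB$, then one corner in each opposite pair has norm less than $\|B\|$. These two corners lie in $\mathbb F_2[F]A$, and their union is $B$ or $gB$ up to complement. This is again a contradiction, so (ii) holds.
\end{proof}

\subsection{Isomorphisms preserve twist groups}

\begin{proof}[Proof of Theorem~\ref{thm:recognize}]
The equivariance statement follows from the first statement, by \eqref{eq:conj} and Lemma~\ref{lem:unique}. To prove the first statement, we may replace $N$ and $N'$ by $N^\circ$ and $N'^\circ$, which contain the same twists. By Lemma~\ref{lem:rays} we then have $\theta(N\cap R)=N'\cap R'$.

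Put $P=N_c\cap\theta^{-1}(N'_c)$. This normal subgroup contains $[N_c,\theta^{-1}(N'_c)]$, so it is not contained in $R$, by Lemma~\ref{lem:normal}(iii). Let $\sigma$ be good for $P$, and set
\[
H=\theta(N_\sigma),\qquad H_0=\theta(P_\sigma),\qquad \bar H_0=\theta(P_{\bar\sigma}),\qquad C=\theta(P\cap Z_\sigma).
\]
The last three groups lie in $\PMap_c(\G')$, and $\bar H_0\le C$. Lemmas~\ref{lem:cent} and~\ref{lem:normal} give the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $H$ is free, meets $R'$ trivially, and commutes with $C$. It contains every element of $N'$ that commutes with a finite-index subgroup of $C$.
\item A nontrivial subnormal subgroup of $H_0$ or $\bar H_0$ has free centralizer in $N'/(N'\cap R')$. A nontrivial subnormal subgroup of $H_0$ has the same centralizer in $N'$ as $H$.
\item There is a piece $K\subset\G'$ such that every element of $N'$ totally supported outside $K$ normalizes $H$, $H_0$ and $\bar H_0$.
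\end{enumerate}
For (P3), let $K$ support two noncommuting elements of $H_0$. If $v\in N'$ commutes with both, then $\theta^{-1}(v)$ fixes $\sigma$.

Fix a base end $\xi\in\partial T'$, with the $Q_n$ indexed so that the part of $\G'$ defining $Q_0$ misses $K$. Throughout the proof, compactly supported classes act by their $\xi$-lifts.

\smallskip
\noindent\emph{Step 1: $C$ preserves a nontrivial clopen set and fixes some $Q_m$ pointwise.}
Write $Q_0=Q*\langle s\rangle$, where $s$ is one petal, with half-spaces $A_0$ and $\bar A_0$, and $Q$ is generated by the others. The groups $N'\cap t(A_0,Q)$ and $N'\cap t(\bar A_0,Q)$ have commuting nonabelian images in $\Out(F')$. By (P2), they cannot both centralize $H_0$.

An element fixing all the sets $gA_0$ and $g\bar A_0$, $g\in Q$, fixes $Q$ pointwise and centralizes both groups. So some $h\in H_0$ moves one of these sets. Call that set $A_1$, and put $D=\hat hA_1\triangle A_1$. The set $D$ is nonempty and omits $\xi$. Choose $m$ such that $Q_m\le Q$ and $\hat h$ fixes $Q_m$ pointwise.

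Let $\psi\in C$ and $u\in Q_m$. For every $n\ge m$ there is $1\ne z\in Q_n$ with $t=t(uA_1,z)\in N'$. This twist is totally supported outside $K$, so (P3) gives
\[
hth^{-1}t^{-1}=t(u\hat hA_1,z)\,t(uA_1,z)^{-1}\in H.
\]
This element commutes with $\psi$, and both half-spaces are visible from $\xi$. Taking $n$ large, Lemma~\ref{lem:linear} shows that $\hat\psi$ preserves $uD$. The case $u=1$ shows that it preserves $D$. Since $F'$ acts freely on nontrivial clopen sets, $\hat\psi(u)=u$.

\smallskip
\noindent\emph{Step 2: $H$ contains twists.}
Let $\cA_0$ be the family of nontrivial clopen sets with finite $C$-orbit, and let $\cA=F'\cA_0$. Suppose $B\in\cA_0$ crosses $B'\in\cA$. A finite-index subgroup of $C$ fixes $B$ and preserves the $F'$-orbit of $B'$. It permutes the finitely many members of that orbit that cross $B$. So $B'$ and the four corners lie in $\cA_0$.

Thus Lemma~\ref{lem:uncross} applies to $\cA$ and gives a half-space $A$. We may translate $A$ into $\cA_0$. Realize its cut as an edge. The first lift of this edge on the way from $\xi$ to $A$ is fixed by the stabilizer of $A$ in $C$. So, after a translation and possibly a reversal, we may assume that $A\in\cA_0$ is visible from $\xi$. Let $\delta$ be its cut. By Step 1, \eqref{eq:conj} and (P1),
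\begin{equation}\label{eq:germ}
N'\cap t(B,Q_n)\le H\quad\text{for large } n
\end{equation}
whenever $B\in\cA_0$ is a half-space visible from $\xi$.

\smallskip
\noindent\emph{Step 3: $\delta$ is nonseparating.}
Otherwise $F'=F'_A*F'_{A^c}$. The factor $F'_{A^c}$ is nontrivial, since if it were trivial the twists in $t(A,Q_n)$ would lie in $R'$, contrary to \eqref{eq:germ} and (P1).

Let $\bar H_1$ be the stabilizer of $A$ in $\bar H_0$. It has finite index, and it preserves both free factors. Take $n$ large, and consider the twists in $N'$ on either orientation of one petal of $Q_n$, along loops in the other petals of $Q_n$. They fix $A$, fix $F'_{A^c}$ pointwise, and normalize $\bar H_1$. As in Step 1, (P2) shows that one of them, say $v$, fails to commute with some $h\in\bar H_1$. The commutator $[v,h]$ is trivial on $F'_{A^c}$. So the kernel $J$ of the action of $\bar H_1$ on $F'_{A^c}$ is nontrivial. Its intersection with the normal core of $\bar H_1$ is a nontrivial subnormal subgroup of $\bar H_0$.

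The group $J$ preserves $F'_A$ and fixes $Q_n$ and $F'_{A^c}$ pointwise. Realize $\delta$ in a standard model, and let $b$ be a petal generator of $F'_{A^c}$. In $\Out(F')$, the group $J$ commutes with the twists $b\mapsto wb$ and $b\mapsto bw^{-1}$ for all $w\in Q_n$. By twist-richness, its centralizer in $N'/(N'\cap R')$ contains two commuting nonabelian groups. This contradicts (P2).

\smallskip
\noindent\emph{Step 4: Alternative \textup{(i)} of Lemma~\ref{lem:uncross} holds.}
Otherwise there is a half-space $B\in\cA_0$ whose cut is compatible with $\delta$ and different from $\delta$ and $\bar\delta$. Realize the two cuts as edges, and call their lifts \emph{marked}. A finite-index subgroup of $C$ fixes $\xi$, $A$ and $B$. So every marked edge between $\xi$ and $A$, or between $A$ and $B$, has its half-spaces in $\cA_0$.

Let $B_1$ be the first marked edge on the way from $\xi$ to $A$, oriented away from $\xi$. On the segment from $A$ to $B$, inclusive, there are two consecutive marked edges from different orbits. Up to orientation, one of them is $gB_1$ for some $g\in F'$. Since $B_1$ and $gB_1$ lie in $\cA_0$, a finite-index subgroup of $C$ fixes $g$, and hence $g^{-1}\cA_0=\cA_0$. Translating by $g^{-1}$, we find an edge $B_2\in\cA_0$ of the other orbit with no marked edge between it and $B_1$. Orient it away from $\xi$.

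If $B_2\subset B_1$, slide the initial vertex of $B_2$ equivariantly back to the initial vertex of $B_1$. In the new model the two edges have half-spaces $B_2$ and $B_1\setminus B_2$, both in $\cA_0$. So in every case we have two marked edges, from different orbits and with half-spaces in $\cA_0$, that start in the complementary component containing $\xi$. For large $n$, twists on these two edges along elements of $Q_n$ commute with each other. By \eqref{eq:germ}, the free group $H$ contains two commuting nonabelian subgroups. This is impossible.

\smallskip
\noindent\emph{Step 5: $H\le N'_\delta$.}
Let $h\in H_0$. It commutes with $C$, so it preserves $\cA_0$. By Step 4 we have $\hat hA=pA$ and $\hat h^{-1}A=qA$ in $\cM$, for some $p,q\in\mathbb F_2[F']$. Thus $\hat h(q)p=1$ by Lemma~\ref{lem:indep}. Since $F'$ is orderable, $\mathbb F_2[F']$ is a domain whose only units are the group elements \cite{Hig}. Hence $p\in F'$, and $h\delta\in\{\delta,\bar\delta\}$.

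The stabilizer $H_1$ of $\delta$ in $H_0$ therefore has index at most two, and it normalizes $\Tw(\delta)$. Commutators of $H_1$ with $N'\cap t(A,Q_n)\le H$ lie in $H_0\cap\Tw(\delta)$. They are not all trivial, because $H$ is free. So $H_0\cap\Tw(\delta)$ is a nontrivial subnormal subgroup of $H_0$. By (P2), the group $N'\cap Z_\delta$ centralizes $H$. Parts (i) and (iv) of Lemma~\ref{lem:normal}, applied to $N'_c$, now give $H\le\Tw(\delta)$.

\smallskip
\noindent\emph{Conclusion.}
For every good $\sigma$ we have shown that $\theta(N_\sigma)$ is compactly supported, so $N_\sigma\le P$. By Lemma~\ref{lem:normal}(i), every nonseparating cut is good. Thus for every nonseparating $\sigma$ there is a nonseparating $\sigma'$ with $\theta(N_\sigma)\le N'_{\sigma'}$. By symmetry, $\theta^{-1}(N'_{\sigma'})\le N_{\sigma''}$ for some nonseparating $\sigma''$. Lemma~\ref{lem:unique} gives $\sigma''=\sigma$. So equality holds, and by symmetry $\sigma\mapsto\sigma'$ is a bijection.
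\end{proof}

\section{Algebraic rigidity}\label{sec:rigid}

We now prove the main theorem.

\begin{THM}[Theorem~\ref{thm:rich}, revisited]\label{thm:revisited}
Let $\theta:N\to N'$ be an isomorphism between twist-rich subgroups of $\Map(\G)$ and $\Map(\G')$. There is a proper homotopy equivalence $f:\G\to\G'$, unique up to proper homotopy, with $\theta(g)=fgf^{-1}$ for all $g\in N$.
\end{THM}

Let $\sigma\mapsto\sigma'$ be the bijection of Theorem~\ref{thm:recognize}. It involves only nonseparating cuts, so the theorem of \cite{HKRSU} does not apply to it directly. We construct $f$ from one system of petals and then propagate along elementary moves, in the spirit of \cite{AS,HKRSU}.

\subsection{Configurations of cuts}
Let $\Lambda$ be a finite set of pairwise compatible nonseparating cuts, distinct up to reversal and realized as edges of a model $\Delta$. If $\sigma$ or $\bar\sigma$ is in $\Lambda$, let $W_\sigma$ be the component of $\Delta\setminus\Lambda$ in which $\sigma$ starts. Let $N_\sigma^\Lambda$ be the subgroup of $N_\sigma$ fixing every member of $\Lambda$.

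\begin{LEM}\label{lem:move}
The group $N^\Lambda_\sigma$ consists of the twists in $N_\sigma$ along loops in $W_\sigma$. Let $\tau$ be a further nonseparating cut, given by an edge of $\Delta$. If this edge is not in $W_\sigma$, then $N^\Lambda_\sigma$ fixes $\tau$. If some path in $W_\sigma$ from the initial vertex of $\sigma$ crosses $\tau$ exactly once and ends in an infinite-rank component of $W_\sigma\setminus\tau$, then $N^\Lambda_\sigma$ moves $\tau$.
\end{LEM}

\begin{proof}
Let $A\in\sigma$, and let $B$ be a half-space of a nonseparating edge $\rho\ne\sigma,\bar\sigma$. In $\cM$, the preimage of $B$ under $\hat t(A,w)$ is the sum of the half-spaces of those edges whose images cross the edge of $B$. This is one translate of $B$, plus one translate of $A$ for each time the reduced loop $w$ crosses $\rho$. These translates of $A$ are distinct. By Lemma~\ref{lem:indep}, $t(A,w)$ fixes $\rho$ if and only if $w$ avoids $\rho$.

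This proves the first two assertions. For the last, transport the fundamental group of the infinite-rank component along the path. We obtain an infinite-rank free factor of $\pi_1(W_\sigma)$ all of whose nontrivial elements cross $\tau$. Now use twist-richness.
\end{proof}

A \textbf{tripod} is a triple of pairwise compatible nonseparating cuts, distinct up to reversal, that have half-spaces partitioning $\partial T$.

\begin{LEM}\label{lem:config}
The bijection $\sigma\mapsto\sigma'$ and its inverse preserve reversal, compatibility, and tripods.
\end{LEM}

\begin{proof}
We characterize each notion using the groups $N_\sigma$ and the action of $N$ on nonseparating cuts.

\emph{Reversal.} Suppose a nonseparating cut $\tau\ne\sigma,\bar\sigma$ is fixed by $N_\sigma$ and $N_{\bar\sigma}$. By Lemma~\ref{lem:fixed}(iii) we can realize $\sigma$ and $\tau$ as edges. In $\Delta\setminus\sigma$, the edge $\tau$ either does not separate, or separates the two endpoints of $\sigma$. In both cases some path from an endpoint of $\sigma$ crosses $\tau$ once and ends in an infinite-rank component. This contradicts Lemma~\ref{lem:move}. So $\sigma$ and $\bar\sigma$ are the only nonseparating cuts fixed by the stabilizer of $\sigma$ in $N$.

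\emph{Compatibility.} If $\sigma$ and $\tau$ are distinct nonseparating edges, then some endpoint of $\sigma$ lies in an infinite-rank component of their complement. By Lemmas~\ref{lem:move} and~\ref{lem:fixed}(iii), $\sigma$ and $\tau$ are compatible exactly when a nonabelian subgroup of $N_\sigma$ or $N_{\bar\sigma}$ fixes $\tau$.

\emph{Tripods.} Let $\Lambda=\{\sigma_1,\sigma_2,\sigma_3\}$ be as above. We claim that $\Lambda$ is a tripod if and only if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each $N^\Lambda_{\sigma_i}$ is trivial.
\item Some nonseparating cut compatible with $\Lambda$ is moved by all three groups $N^\Lambda_{\bar\sigma_i}$.
\item Every nonseparating cut compatible with $\Lambda$, other than the $\sigma_i$ and $\bar\sigma_i$, is moved by at least one $N^\Lambda_{\bar\sigma_i}$.
\end{enumerate}

If $\Lambda$ is a tripod, its three edges point out of a finite tree. Since they are nonseparating, the rest of $\Delta\setminus\Lambda$ is one component $W$, of infinite rank. Lemma~\ref{lem:move} gives (a), and it gives (b) for any nonseparating edge of $W$. A cut as in (c) can be realized as an edge of $W$. If it separates $W$, then each side contains the terminal vertex of some $\sigma_i$, and one side has infinite rank. So (c) follows as well.

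Conversely, (b) implies that the $\sigma_i$ all end in one component $W$. By (a) they start in components of finite rank, so $W$ has infinite rank. Being nonseparating, they all start in one component $W_0\ne W$. Hence $[\sigma_1]+[\sigma_2]+[\sigma_3]=0$.

Slide $\sigma_1$ and $\sigma_2$ within $W_0$ to a common initial vertex, and split them off along a new edge. This edge has a half-space $A_1\sqcup A_2$ with $A_i\in\sigma_i$, and its class is $-[\sigma_3]\ne0$. By (c) and Lemma~\ref{lem:move}, its cut is one of the $\sigma_i$ or $\bar\sigma_i$. Since each $[\sigma_i]$ is surjective, comparing classes leaves only $\bar\sigma_3$. So $\Lambda$ is a tripod.
\end{proof}

\subsection{Bases}
Let $\Sigma$ be a set of pairwise compatible cuts, closed under reversal. Call $\Sigma$ \textbf{locally finite} if every clopen set crosses only finitely many of its half-spaces. A set strictly between $A$ and $B\supset A$ crosses $B\setminus A$. So a locally finite $\Sigma$ has a dual tree $S$.

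For a finite subtree $S_0$ of $S$, let $\cB_{S_0}$ be the Boolean algebra of clopen sets that are constant on the half-space of every edge leaving $S_0$. In particular, each vertex $v$ has an algebra $\cB_v$. Members of the algebras at different vertices do not cross. A nontrivial set lying in two of these algebras is a half-space of $\Sigma$.

\begin{LEM}\label{lem:algebras}
Let $\Sigma$ be locally finite. Every clopen set $Y$ lies in some $\cB_{S_0}$. If $Y$ crosses no half-space of $\Sigma$, then it lies in some $\cB_v$.
\end{LEM}

\begin{proof}
Fix a vertex of $S$. The edges pointing away from it on whose half-spaces $Y$ is not constant form a subtree $S_0$. If two of them start at the same vertex, then both cross $Y$. So $S_0$ is locally finite.

Suppose $S_0$ contains a ray $D_1\supsetneq D_2\supsetneq\cdots$. After discarding finitely many terms, no $D_i$ crosses $Y$. Replacing $Y$ by its complement if necessary, we have $Y\subsetneq D_i$ for all $i$. Then every $D_i$ with $i>1$ crosses $Y\cup D_1^c$, contradicting local finiteness.

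Thus $S_0$ is finite and $Y\in\cB_{S_0}$. If $Y$ crosses no half-space of $\Sigma$, then $S_0$ is a segment, and $Y$ lies in the algebra at its last vertex.
\end{proof}

A \textbf{basis} is a locally finite $\Sigma$ such that $F$ acts freely and transitively on the vertices of $S$. The oriented petals of a standard model form a basis.

Fix a basis and a vertex $v$. Each $a\in\Sigma$ has exactly one half-space $A_a$ starting at $v$. It ends at $s_av$, where $s_{\bar a}=s_a^{-1}$, and one $s_a$ from each pair gives a free generating set of $F$. Let $\Omega$ be the Stone space of $\cB_v$. We regard the members of $\cB_v$ as clopen subsets of $\Omega$, and $\Sigma$ as the set of isolated points of $\Omega$ given by the atoms $A_a$.

Every nontrivial $Y\in\cB_v$ is a half-space, because its other translates lie in the algebras at other vertices. The definition of its class gives
\[
[Y](s_a)=1_Y(a)-1_Y(\bar a).
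\]
So $Y$ is nonseparating exactly when it \emph{splits} some pair $\{a,\bar a\}$. Call $Y$ \textbf{admissible} if it splits a pair and both $Y$ and $Y^c$ have at least two points. By Lemma~\ref{lem:algebras}, admissible sets correspond bijectively to the nonseparating cuts that are compatible with $\Sigma$ and not in $\Sigma$.

\begin{PROP}\label{prop:basis}
For every basis $\Sigma$ of $\G$ there is a proper homotopy equivalence $f_\Sigma:\G\to\G'$ such that $f_\Sigma\sigma=\sigma'$ for every nonseparating cut $\sigma$ compatible with $\Sigma$.
\end{PROP}

\begin{proof}
By Lemma~\ref{lem:config}, the set $\Sigma'=\{a':a\in\Sigma\}$ is pairwise compatible and closed under reversal.

\smallskip
\noindent\emph{Step 1: $\Sigma'$ is locally finite.}
By Lemma~\ref{lem:config}, each nonseparating cut of $\G'$ is compatible with all but finitely many members of $\Sigma'$. So each nonseparating half-space crosses only finitely many half-spaces of $\Sigma'$.

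Let $B$ be the half-space of a lifted tree edge of $\G'$, oriented to have infinite rank behind it. Let $D_1$ and $D_2$ be half-spaces of two different petals behind it, starting on the same lift of the maximal tree. Then $B\cup D_1$ and $B\cup D_2$ are crossing nonseparating half-spaces, and $B$ is one of their corners. A set that crosses neither of them lies, up to complement, in one corner, and so does not cross $B$. Thus every edge of $T'$ is crossed by only finitely many half-spaces of $\Sigma'$.

Finally, let $Y$ be any clopen set, and let $B_1,\dots,B_k$ be the half-spaces of the edges leaving a carrier of $Y$. A set crossing no $B_i$ either lies in some $B_i$ up to complement, or is one of the finitely many unions of the $B_i$. In the first case it does not cross $Y$.

\smallskip
\noindent\emph{Step 2: $\Sigma'$ is a basis.}
Consider two disjoint, non-complementary half-spaces of a dual tree. If they start at different vertices, their union crosses every edge between these vertices. So for $a,b\in\Sigma$ with $b\ne a,\bar a$, exactly one cut $c$ compatible with $\Sigma$ completes $a$ and $b$ to a tripod, namely the cut of $(A_a\cup A_b)^c$.

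By Lemma~\ref{lem:config}, $c'$ is the only cut compatible with $\Sigma'$ that completes $a'$ and $b'$ to a tripod. By the same observation, the corresponding half-spaces $A\in a'$ and $B\in b'$ start at a common vertex of the dual tree $S'$. It follows that $F'$ is transitive on the vertices of $S'$.

Suppose $g\ne1$ fixes this vertex. Then $A\cup gB$ is a half-space, since its other translates by the vertex stabilizer are disjoint from it, and the remaining translates lie in algebras at other vertices. Its class is $-[c']\ne 0$, and its cut is compatible with $\Sigma'$ and is not in $\Sigma'$. By Lemma~\ref{lem:indep}, it is not a translate of $A\cup B$. Its complement therefore gives a second tripod, a contradiction.

\smallskip
\noindent\emph{Step 3: The vertex algebras are isomorphic.}
Fix vertices $v$ of $S$ and $v'$ of $S'$. Our bijection of cuts gives a bijection $Y\mapsto Y'$ between the admissible subsets of $\Omega$ and those of $\Omega'$. We claim that
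\begin{equation}\label{eq:add}
(Y\sqcup\{b\})'=Y'\sqcup\{b'\}\quad\text{if $b\in\Sigma$ and both $Y$ and $Y\sqcup\{b\}$ are admissible.}
\end{equation}
Put $Z=Y\sqcup\{b\}$. The sets $Y$, $\{b\}$ and $Z^c$ give a tripod. So $Z'=D\sqcup B$, where $D$ is a translate of $Y'$ and $B\in b'$. Since $Z'$ is admissible, the edge $B$ points away from $v'$. Thus $B\subset A\subset Z'$ for some edge $A$ starting at $v'$. If $B\ne A$, then $D=Z'\setminus B$ crosses $A$, which is impossible. So $B=A_{b'}$. Then $D\in\cB_{v'}$, and hence $D=Y'$. This proves \eqref{eq:add}.

For an arbitrary $Y\in\cB_v$, choose a finite set $I\subset\Sigma$ such that $Y\triangle I$ is admissible, and define
\[
Y'=(Y\triangle I)'\triangle I'.
\]
Any two choices of $Y\triangle I$ are joined by one-point changes through admissible sets: first split two auxiliary pairs, then make the required changes, and then restore the two pairs. So by \eqref{eq:add} the set $Y'$ is well defined. Moreover $b\in Y$ if and only if $b'\in Y'$, for $b\in\Sigma$. The same construction for the inverse bijection shows that $Y\mapsto Y'$ is a bijection $\cB_v\to\cB_{v'}$.

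Suppose $Y\subset Z$. Change both sets at finitely many points of $\Sigma$ to get admissible sets $Y_1\subset Z_1$ such that $Y_1$, $Z_1\setminus Y_1$ and $Z_1^c$ all meet $\Sigma$. The corresponding three corners of $Y_1'$ and $Z_1'$ are nonempty. These two sets do not cross, so $Y_1'\subset Z_1'$. Hence $Y'\setminus Z'$ is a finite subset of $\Sigma'$. It is empty because membership of the points of $\Sigma$ is preserved. By symmetry, $Y\mapsto Y'$ is an order isomorphism, and hence a Boolean isomorphism.

\smallskip
\noindent\emph{Step 4: Gluing.}
The assignment $s_a\mapsto s_{a'}$ defines an isomorphism $F\to F'$ and an equivariant isomorphism $S\to S'$. Translating Step 3 gives isomorphisms of all the vertex algebras, and these agree on the half-spaces of edges.

For a vertex $u$ of a finite subtree $S_0$, let $C_u\in\cB_u$ be the complement of the half-spaces of the edges of $S_0$ starting at $u$. The sets $C_u$ partition $\partial T$, and $\cB_{S_0}$ is the product of the algebras $\{Y\in\cB_u:Y\subset C_u\}$. The same holds in $S'$. So the vertex isomorphisms extend compatibly to every $\cB_{S_0}$. By Lemma~\ref{lem:algebras} they extend to an equivariant isomorphism of the full algebras of clopen sets. Stone duality and Lemma~\ref{lem:boundary} now give $f_\Sigma$.
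\end{proof}

\subsection{Changing the basis}

\begin{LEM}\label{lem:trivial}
Let $\Sigma$ be a basis, and let $\tau$ be a nonseparating cut compatible with $\Sigma$. A mapping class that fixes every nonseparating cut compatible with $\Sigma\cup\{\tau\}$ is trivial.
\end{LEM}

\begin{proof}
The class fixes every member of $\Sigma$. Choose a lift fixing $v$. It fixes every $A_a$, and so acts trivially on $F$. Represent $\tau$ by $Y\in\cB_v$, and choose $a\in Y$ with $\bar a\notin Y$. The clopen subsets of $Y$ containing $a$, and those of $Y^c$ containing $\bar a$, give nonseparating cuts compatible with $\Sigma\cup\{\tau\}$. So these sets are fixed, and they generate $\cB_v$. By Lemma~\ref{lem:algebras} the lift fixes every clopen set. It is therefore the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revisited}]
Call two bases \emph{adjacent} if one is obtained from the other by replacing at most one pair $\{a,\bar a\}$ with a pair compatible with it. By Lemma~\ref{lem:trivial}, adjacent bases give the same map in Proposition~\ref{prop:basis}.

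Let $\Sigma$ be the basis of petals of $\G$, put $f=f_\Sigma$, and let $\sigma$ be any nonseparating cut. Choose a piece $K$ for $\sigma$ as in Lemma~\ref{lem:realize}. Collapsing its finite subtree turns $K$ into a rose with leaves, without changing $\Sigma$. The lemma replaces $K$ by an isomorphic rose with leaves in which $\sigma$ is a petal. So $\sigma\in\varphi\Sigma$ for some homotopy equivalence $\varphi$ of $K$ rel $\partial K$.

By Fact~\ref{fact:finite} and Nielsen's generating set for $\Aut(F_n)$, we can write $\varphi=\varphi_1\cdots\varphi_k$ as follows. Each $\varphi_i$ is a signed permutation of the petals or a twist $\eps\mapsto a^{-1}\eps$, where $a$ is an oriented petal and $\eps$ is another oriented petal or an outgoing leaf. Such a twist replaces the cut $a$ by the cut of $A_a\cup A_\eps$ and fixes the other petal cuts. Here $A_\eps\in\cB_v$ is the half-space of $\eps$. Thus consecutive bases $\varphi_1\cdots\varphi_i\Sigma$ are adjacent. Hence $f_{\varphi\Sigma}=f$, and $f\sigma=\sigma'$.

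For $g\in N$, the classes $\theta(g)$ and $fgf^{-1}$ now act in the same way on all nonseparating cuts. They are equal by Lemma~\ref{lem:trivial}. Any other map inducing $\theta$ must also send each $\sigma$ to $\sigma'$, by Lemma~\ref{lem:unique}, and so equals $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:aut}]
By Proposition~\ref{prop:normalrich}, the groups in Theorem~\ref{thm:main} are twist-rich, and so are their finite-index subgroups. Theorem~\ref{thm:rich} therefore applies.

If $N$ is normal in $\Map(\G)$, then existence and uniqueness in Theorem~\ref{thm:main} say that the maps from $\Map(\G)$ to $\Aut(N)$ and $\Comm(N)$ are bijective. Two isomorphic normal subgroups of this kind are conjugate, and hence equal. Finally, $\Map(\G)/\PMap(\G)\cong\Homeo(E,E_\ell)$ by Fact~\ref{fact:admq}.
\end{proof}

\section{Isomorphism classification}\label{sec:classify}

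We now allow graphs of finite rank.

\begin{THM}[Theorem~\ref{thm:classify}, revisited]
Among locally finite, infinite graphs of rank at least two, the proper homotopy type of $\G$ is determined by the abstract group $\PMap(\G)$, and also by the abstract group $\Map(\G)$.
\end{THM}

\begin{proof}
Suppose first that $\G$ has finite rank $n\ge2$, and put $G=\PMap(\G)$. By Fact~\ref{fact:finite}, $G$ is the countable group of locally constant maps $e\mapsto g_e$ from $E$ to $\Aut(F_n)$ whose image in $\Out(F_n)$ is constant. Let $R_0$ be the subgroup of maps with values in $\Inn(F_n)$.

Every nontrivial subnormal subgroup of $\Aut(F_n)$ has trivial centralizer. For subgroups of $\Inn(F_n)$ this was shown in the proof of Lemma~\ref{lem:cent}(iii). The general case follows by taking commutators down the subnormal series, which shows that each term meets $\Inn(F_n)$ nontrivially.

\smallskip
\noindent\emph{Recovering $\PMap(\G)$ from $\Map(\G)$.}
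The first two paragraphs of the proof of Lemma~\ref{lem:rays} apply to $\Map(\G)$ in any rank at least two. They show that $R_0$ is thin, that every thin normal subgroup $P$ lies in $G$, and that $\Map(\G)^\circ\subset G$.

Let $x,y,z\in P$ satisfy $[x,y]=[x,z]=1$. Then $[y,z]$ centralizes the normal closure of $x$ in $P$, whose value at each end is subnormal in $\Aut(F_n)$. So at each end $e$, either $x_e=1$ or $[y,z]_e=1$. Hence $P$ satisfies $(*_g)$ for every $g\in G$, and $\Map(\G)^\circ=G$.

\smallskip
\noindent\emph{Recovering $\G$ from $G$.}
For an open set $Y\subset E$, let $G_Y$ be the normal subgroup of maps that are trivial outside $Y$. We have $G_Y\le G_Z$ if and only if $Y\subset Z$. If $P$ is a normal subgroup of $G$, then its centralizer $C_G(P)$ is $G_Y$, where $Y$ is the complement of the closure of $\{e:P_e\ne1\}$.

If $|E|=1$, then no nontrivial normal subgroup has nontrivial centralizer, and $G=\Aut(F_n)$. If $|E|\ge2$, then the centralizers of the nontrivial normal subgroups generate $R_0$, and $G/R_0=\Out(F_n)$. So $G$ determines which case holds. In both cases it determines $n$, because $\Out(F_n)$ and $\Aut(F_n)$ have virtual cohomological dimensions $2n-3$ and $2n-2$ \cite{CV}.

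Suppose $|E|\ge2$. Among the nontrivial proper subgroups $G_Y$ that are centralizers of normal subgroups, those with $G_Y\,C_G(G_Y)=R_0$ correspond exactly to the nonempty proper clopen sets $Y$. Indeed, if $Y$ is not closed, then both factors are trivial at its frontier. So $G$ determines the Boolean algebra of clopen subsets of $E$, and hence $E$. By Fact~\ref{fact:admq} it determines $\G$.

\smallskip
\noindent\emph{Infinite rank.}
If $\G$ has infinite rank, then $\PMap(\G)$ is uncountable, since any set of petals can be inverted. By Lemma~\ref{lem:rays}, so is $\Map(\G)^\circ$. Thus each of $\PMap(\G)$ and $\Map(\G)$ detects whether the rank is finite. When it is infinite, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{RMK}\label{rmk:low}
The rank hypothesis is needed. Every tree has trivial pure mapping class group, and inequivalent trees can have isomorphic full mapping class groups \cite{DHK25}. In rank one with infinitely many ends, the group $\mathcal R$ of Fact~\ref{fact:finite} is free abelian of countably infinite rank \cite[Section 3.4]{DHK25}, and $\Aut(\Z)$ acts on it by inversion. So all such graphs have isomorphic pure mapping class groups. Finally, a line and a loop with one ray attached both have mapping class group $\Z/2$.
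\end{RMK}

\end{document}
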